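\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\Re{\operatorname{Re}}
\def\SO{\operatorname{SO}}
\def\SL{\operatorname{SL}}
\def\wG{\widetilde G}
\def\wK{\widetilde K}

\begin{document}

\title[A generating function for positive energy solutions]
{A generating function for positive energy solutions to the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Fix $n\geq 2$ and let $\Box=-\partial_t^2+\sum_{i=1}^n\partial_{x_i}^2$ be the wave operator on $\RR^{1,n}$. Hunziker, Sepanski and Stanke realized the minimal representation $\cH^+$ of a double cover of $\SO(2,n+1)_0$ on solutions of $\Box f=0$, found an orthonormal basis for it, and showed that a real solution with Schwartz initial data is the real part of exactly one continuous element of $\cH^+$. We give a short proof of these results. It starts from the elementary solutions
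\[
\frac{h(x)}{\big((\delta-it)^2+\Vert x\Vert^2\big)^{\,l+\frac{n-1}{2}}},\qquad \delta>0,
\]
where $h$ is a homogeneous harmonic polynomial of degree $l$. Up to a scalar factor, their Taylor coefficients in $\tau=(1-\delta)/(1+\delta)$ are the basis vectors. Since dilations only change $\delta$, unitarity and irreducibility follow as well. The element of $\cH^+$ with a given real part is obtained by expanding the initial data in spherical harmonics, and its uniqueness by squaring.
\end{abstract}

\section{Introduction}

\noindent
The minimal representation of the conformal group has several known models. For $n$ odd, B.~Binegar and R.~Zierau \cite{BZ} constructed it on homogeneous functions on a cone, and T.~Kobayashi and B.~\O rsted \cite{KO} realized it on solutions to the wave equation. An $L^2$-model is studied by T.~Kobayashi and G.~Mano in \cite{KM}. M.~Hunziker, M.~Sepanski and R.~Stanke \cite{HSS1,HSS2} gave a realization $\cH^+\subset\ker\Box$ for every $n\geq2$, and proved the theorem on classical solutions that is our main subject. The argument outlined in \cite{HSS1} uses Casimir identities for $\SL(2,\RR)\times\SO(n)$, the Gegenbauer differential equation, powers of the energy operator, and a variant of Bernstein's inequality.

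The closest other approach is the Penrose transform, as developed for the half-wave equation by F.~Gon\c calves and G.~Negro \cite{GN} and by G.~Negro, D.~Oliveira e Silva, B.~Stovall and J.~Tautges \cite{NOST}. There one transforms $\Box$ into the conformal wave operator of $\RR\times S^n$, and relates the Hilbert spaces through an intertwining law for $\sqrt{-\Delta}$. We take the coordinates of Section~\ref{S:compact} and the lifting of Cauchy data to the sphere from this circle of ideas and from \cite{HSS1}. We need neither the transformation law for $\Box$ nor the one for $\sqrt{-\Delta}$.

This note does three things. First, it obtains the basis of \cite{HSS1} from a generating function. The only Laplacian to be computed is that of a power of $y\cdot y$ times a harmonic polynomial. Second, it reads off unitarity and irreducibility from the same generating function, with no raising or lowering operators. Third, it proves the theorem on classical solutions (Theorem~\ref{T:main}), with a smooth $f$ and with uniqueness in all of $\cH^+$. The proof of that theorem does not use the group, so Section~\ref{S:group} may be skipped by a reader interested only in it.

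Solutions with a source at a complex point are classical; see \cite{Vi}. The use of the Gegenbauer generating function is modeled on the momentum space theory of the hydrogen atom, due to B.~Podolsky and L.~Pauling \cite{PP} and V.~Fock \cite{Fo}; see also \cite{HH}. Apart from generalities on Lie groups, we quote only textbook facts about Gegenbauer polynomials and harmonic functions, and uniqueness in the Cauchy problem. Each is stated where it is needed.

\section{Compact Picture}\label{S:compact}

\noindent
Let $n\geq2$, and put $\nu=\frac{n-1}{2}$ (this is $-r$ in \cite{HSS1}) and $q=-t^2+\Vert x\Vert^2$. For $\delta>0$ set
\[
D_\delta=(\delta-it)^2+\Vert x\Vert^2,\qquad D=D_1=1+q-2it .
\]
These functions omit the values $(-\infty,0]$, and powers are taken with the principal branch. Write $D=\lambda e^{-i\varphi}$ with $\lambda>0$ and $|\varphi|<\pi$. Then $\lambda^2=(1-q)^2+4\Vert x\Vert^2\geq1$, so
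\begin{equation}\label{E:coords}
(2t,\,1+q,\,1-q,\,2x)=\lambda\,(\sin\varphi,\,\cos\varphi,\,b_0,\,b')
\end{equation}
for a point $b=(b_0,b')\in S^n$. The map $(t,x)\mapsto(\varphi,b)$ is a diffeomorphism onto
\[
U=\{|\varphi|<\pi,\ \cos\varphi+b_0>0\}\subset X=(\RR/4\pi\ZZ)\times S^n,
\]
with inverse $(t,x)=(\sin\varphi,b')/(\cos\varphi+b_0)$. The map $w(\varphi,b)=(\varphi+\pi,-b)$ changes the sign of $\cos\varphi+b_0$. Hence $U$, $wU$, $w^2U$, $w^3U$ cover $X$ except for the null set $\cos\varphi+b_0=0$.

To a function $F$ on $X$ we attach the function
\[
f(t,x)=\lambda^{-\nu}F(\varphi,b)
\]
on $\RR^{1,n}$, and we pass between capital and small letters in this way without comment. If $F\circ w$ is a prescribed multiple of $F$, then $f$ determines $F$ almost everywhere.

At $t=0$ we have $\varphi=0$ and $\lambda=\rho:=1+\Vert x\Vert^2$. There $x\mapsto b$ is stereographic projection, and the surface measure is $db=(2/\rho)^n dx$. Moreover $\partial_t\varphi=2/\rho$ at $t=0$, while $\lambda$ and $b$ are even in $t$. So for smooth $F$,
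\begin{equation}\label{E:data}
f(0,x)=\rho^{-\nu}F(0,b),\qquad \partial_tf(0,x)=2\rho^{-\nu-1}\partial_\varphi F(0,b).
\end{equation}
Since $2\nu+1=n$, the \emph{Klein-Gordon product} is therefore
\begin{equation}\label{E:KG}
\begin{aligned}
\langle f_1,f_2\rangle&:=i\int_{\RR^n}\big(\overline{\partial_tf_1}\,f_2-\overline{f_1}\,\partial_tf_2\big)\big|_{t=0}\,dx\\
&\phantom{:}=2^{1-n}\,i\int_{S^n}\big(\overline{\partial_\varphi F_1}\,F_2-\overline{F_1}\,\partial_\varphi F_2\big)\big|_{\varphi=0}\,db .
\end{aligned}
\end{equation}

\section{A Generating Function}

\noindent
For $\mu>0$ the Gegenbauer polynomials are defined by
\begin{equation}\label{E:geg}
(1-2s\zeta+\zeta^2)^{-\mu}=\sum_{d\geq0}C^\mu_d(s)\,\zeta^d,\qquad -1\leq s\leq1,\quad|\zeta|<1 .
\end{equation}
The polynomial $C^\mu_d$ has degree $d$ and the parity of $d$, and these polynomials form a complete orthogonal system on $[-1,1]$ for the weight $(1-s^2)^{\mu-1/2}$ \cite[\S4.7]{Sz}. Let $\widetilde C^\mu_d$ be the positive multiple of $C^\mu_d$ of norm one.

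Let $\cH_k(S^n)$ denote the restrictions to $S^n$ of the harmonic polynomials that are homogeneous of degree $k$. These spaces are irreducible under $\SO(n+1)$, their orthogonal sum is $L^2(S^n)$, and $\Delta_{S^n}$ acts on $\cH_k(S^n)$ by $-k(k+2\nu)$ \cite[Introduction, \S3]{He}.

Choose real harmonic polynomials $h_{l,j}$ on $\RR^n$, homogeneous of degree $l$, that restrict to an orthonormal basis of $L^2(S^{n-1})$. For $d\geq0$ put $k=l+d$, $p=2(k+\nu)$ and $\alpha=(p,l,j)$, and define
\[
Y_\alpha(b)=\widetilde C^{l+\nu}_d(b_0)\,h_{l,j}(b'),\qquad
F_\alpha(\varphi,b)=2^{\nu}p^{-1/2}e^{ip\varphi/2}\,Y_\alpha(b).
\]
In polar coordinates $b'=(1-b_0^2)^{1/2}\widehat x$ we have $db=(1-b_0^2)^{\nu-1/2}db_0\,d\widehat x$. So the real functions $Y_\alpha$ are an orthonormal basis of $L^2(S^n)$. By parity, $F_\alpha\circ w=i^{n-1}F_\alpha$. By \eqref{E:coords}, the function attached to $F_\alpha$ is
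\begin{equation}\label{E:basis}
f_\alpha(t,x)=\frac{2^{l+\nu}}{p^{1/2}}\,\frac{g_{p,l}(t,x)\,h_{l,j}(x)}{D^{p/2}},\qquad
g_{p,l}=\lambda^d\,\widetilde C^{l+\nu}_d\Big(\frac{1-q}{\lambda}\Big).
\end{equation}
Here $g_{p,l}$ is a polynomial, so $f_\alpha$ is rational when $n$ is odd. These are the functions $f_{p,l,j}$ of \cite{HSS1}. (The power of $2$ is printed differently there; the positive constant in front is fixed by requiring norm one.)

\begin{theorem}\label{T:basis}
We have $Y_\alpha\in\cH_k(S^n)$ and $\Box f_\alpha=0$. Furthermore,
\[
\langle f_\alpha,f_\beta\rangle=\delta_{\alpha\beta},\qquad
\langle f_\alpha,\overline f_\beta\rangle=0,\qquad
\langle\overline f_\alpha,\overline f_\beta\rangle=-\delta_{\alpha\beta}.
\]
\end{theorem}

\begin{proof}
Let $h=h_{l,j}$. For $y=(y_0,y')$ in $\RR^{n+1}$ or $\CC^{n+1}$, Euler's identity gives
\[
\Delta_y\big((y\cdot y)^ah(y')\big)=4a(a+l+\nu)\,(y\cdot y)^{a-1}h(y').
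\]
So $(y\cdot y)^{-l-\nu}h(y')$ is harmonic. We make two substitutions.

Taking $y=(1-\tau z_0,-\tau z')$ shows that $(1-2\tau z_0+\tau^2\Vert z\Vert^2)^{-l-\nu}h(z')$ is harmonic in $z$. By \eqref{E:geg}, its Taylor coefficients in $\tau$ are the homogeneous polynomials $\Vert z\Vert^dC^{l+\nu}_d(z_0/\Vert z\Vert)h(z')$. These are then harmonic too, so $Y_\alpha\in\cH_k(S^n)$.

Taking $y=(\delta-it,x)$ shows that $\Box\big(h(x)D_\delta^{-l-\nu}\big)=0$. Let $\delta=\frac{1-\tau}{1+\tau}$ with $-1<\tau<1$. Then
\[
(1+\tau)^2D_\delta=D-2\tau(1-q)+\tau^2\overline D=D\,\big(1-2b_0\tau e^{i\varphi}+\tau^2e^{2i\varphi}\big).
\]
Raise this to the power $-l-\nu$; the branches agree at $\tau=0$ and hence for all $\tau$. Multiplying by $2^lh(x)=\lambda^lh(b')$ and using \eqref{E:geg} with $\zeta=\tau e^{i\varphi}$, we obtain
\begin{equation}\label{E:gen}
\frac{2^l\,h(x)}{\big((1+\tau)^2D_\delta\big)^{l+\nu}}
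=\lambda^{-\nu}\sum_{d\geq0}\tau^d\,e^{i(l+d+\nu)\varphi}\,C^{l+\nu}_d(b_0)\,h(b').
\end{equation}
The coefficient of $\tau^d$ is a positive multiple of $f_\alpha$. Differentiating in $\tau$ at $0$ gives $\Box f_\alpha=0$.

Finally, by \eqref{E:KG} the product of $e^{i\omega\varphi}Y_\alpha$ and $e^{i\omega'\varphi}Y_\beta$ is $2^{1-n}(\omega+\omega')\delta_{\alpha\beta}$. This gives the three relations.
\end{proof}

\section{The Space $\cH^+$}

\noindent
The $F_\alpha$ span $\bigoplus_{k\geq0}e^{i(k+\nu)\varphi}\cH_k(S^n)$. As in \cite{HSS1}, we define $\cH^+$ to be the completion of this space for the Klein-Gordon product, and $\cH^-$ to be its complex conjugate. By Theorem~\ref{T:basis}, the $f_\alpha$ are an orthonormal basis of $\cH^+$.

The $F_\alpha$ are also orthogonal in $L^2(X)$, with bounded norms. Hence $\cH^+$ embeds continuously in $L^2(X)$, and its elements satisfy $F\circ w=i^{n-1}F$. Through $F\mapsto f$ it therefore embeds continuously in $L^2_{\mathrm{loc}}(\RR^{1,n})$, as a space of weak solutions.

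Call a family $(a_\alpha)$ \emph{rapidly decreasing} if $a_\alpha=O(p^{-N})$ for every $N$.

\begin{lemma}\label{L:conv}
The coefficients of a smooth function on $S^n$ in the basis $(Y_\alpha)$ are rapidly decreasing. If $(a_\alpha)$ is rapidly decreasing, then $\sum a_\alpha F_\alpha$ converges absolutely and uniformly on $X$, together with all its derivatives.
\end{lemma}

\begin{proof}
The first claim follows by integration by parts, since $(\nu^2-\Delta_{S^n})Y_\alpha=(p/2)^2Y_\alpha$.

For the second, regard $Y_\alpha$ as a harmonic polynomial of degree $k\leq p$. By homogeneity, its $L^1$ norm on the ball $\Vert z\Vert\leq1+1/p$ is bounded independently of $\alpha$. A harmonic function $v$ on a ball in $\RR^{n+1}$ with center $b$ and radius $\epsilon$ satisfies $|\partial^\gamma v(b)|\leq C_\gamma\epsilon^{-n-1-|\gamma|}\Vert v\Vert_{L^1}$ \cite[\S2.2.3]{Ev}. With $\epsilon=1/p$ this gives $\partial^\gamma Y_\alpha=O(p^{n+1+|\gamma|})$ on $S^n$. Since at most $(k+1)^n$ indices share a given $p$, the claim follows.
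\end{proof}

Let $\cE^+\subset\cH^+$ consist of the elements with rapidly decreasing coefficients, and let $\cE^-$ be its conjugate. By the lemma, these elements are smooth on $X$, they give classical solutions, and their products \eqref{E:KG} can be computed term by term. Conversely, a smooth function in the $L^2(X)$-closed span of the $F_\alpha$ lies in $\cE^+$, by integration by parts in $\varphi$. This applies to the sum on the right of \eqref{E:gen}, so
\begin{equation}\label{E:V}
h_{l,j}(x)\,D_\delta^{-l-\nu}\in\cE^+\qquad\text{for all }\delta>0 .
\end{equation}

\section{Unitarity and Irreducibility}\label{S:group}

\noindent
We recall how the group acts. The group $G=\SO(2,n+1)_0$ permutes the null rays of $\RR^{2,n+1}$. These are the rays through the vectors $v(\varphi,b)=(\sin\varphi,\cos\varphi,b)$, so $X$ is a double cover of the space of rays. Let $\wG$ be the double cover of $G$ with maximal compact subgroup $\wK=(\RR/4\pi\ZZ)\times\SO(n+1)$. The action on rays lifts to an action of $\wG$ on $X$, in which $\wK$ translates $\varphi$ and rotates $b$. It commutes with $w$, because $w$ lifts $-I$ and $\wG$ is connected. Define $\sigma(g,\xi)>0$ by $g\,v(\xi)=\sigma(g,\xi)\,v(g\xi)$, and set
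\[
(g\cdot F)(\xi)=\sigma(g^{-1},\xi)^{-\nu}F(g^{-1}\xi).
\]
This is a continuous representation on $L^2(X)$ by bounded operators. It preserves the spaces
\[
\cI_m=\{F\in C^\infty(X)\mid F\circ w=i^{-m}F\},\qquad m\in\ZZ_4,
\]
which are the degenerate principal series of \cite{HSS1} with $r=-\nu$.

Let $a_s$, $s>0$, be the one-parameter subgroup of hyperbolic rotations that multiply the sum of the second and third coordinates by $s$ and their difference by $s^{-1}$. It preserves $U$, and \eqref{E:coords} gives
\[
(a_s\cdot f)(t,x)=s^\nu f(st,sx).
\]
The $\wK$-conjugates of its infinitesimal generator span the complement $\RR^2\otimes\RR^{n+1}$ of $\mathfrak{so}(2)\oplus\mathfrak{so}(n+1)$ in $\mathfrak{so}(2,n+1)$. Hence $\wK$ and the $a_s$ generate $\wG$.

\begin{theorem}\label{T:group}
The space $\cH^+$ is an irreducible unitary representation of $\wG$. It has positive energy, and its lowest $\wK$-type is the character $e^{i\nu\varphi}$, spanned by $D^{-\nu}$.
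\end{theorem}

\begin{proof}
The group $\wK$ preserves each level $e^{i(k+\nu)\varphi}\cH_k(S^n)$, where the norm is a multiple of the $L^2$ norm. So it acts unitarily. The energy $-2i\partial_\varphi$ acts on this level by $p=2k+n-1>0$, and the level $k=0$ is $\CC D^{-\nu}$.

Let $V$ be the span of the functions \eqref{E:V}. By \eqref{E:gen}, a vector orthogonal to $V$ is orthogonal to every $f_\alpha$, so $V$ is dense. The dilation $a_s$ maps $V$ onto $V$, since up to a scalar it replaces $\delta$ by $\delta/s$. It preserves the first integral in \eqref{E:KG}, since $2\nu+1=n$. Thus $a_s|_V$ extends to a unitary operator on $\cH^+$, and the extension agrees with $a_s$ by continuity in $L^2(X)$. It follows that all of $\wG$ acts unitarily on $\cH^+$. The action is continuous, because $\langle f_\alpha,g\cdot f\rangle$ is a fixed multiple of the $L^2(X)$ product of $F_\alpha$ and $g\cdot F$.

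Let $W$ be a closed invariant subspace. The orthogonal projection onto $W$ commutes with the translations in $\varphi$, so it preserves each level. Hence $D^{-\nu}$ lies in $W$ or in $W^\perp$, say in $W$. Then $W$ contains the dilate $D_2^{-\nu}$, which by \eqref{E:gen} has a nonzero component in every level. The levels are irreducible under $\SO(n+1)$, so $W=\cH^+$.
\end{proof}

Thus $\cH^+$ is the unitary lowest weight representation of lowest weight $\nu\omega_0$, where $\omega_0$ is the fundamental weight of the noncompact simple root. By conjugation, $\cH^-$ with the form $-\langle\ ,\ \rangle$ is the unitary highest weight representation of highest weight $-\nu\omega_0$. The subspaces $\cE^\pm=\cH^\pm\cap C^\infty(X)$ are $\wG$-invariant.

\section{Classical Solutions}

\noindent
We now prove the main theorem. Recall that a $C^2$ solution to the wave equation on $\RR^{1,n}$ is determined by its Cauchy data \cite[\S2.4.3]{Ev}.

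\begin{theorem}\label{T:main}
Let $\Phi$ and $\Psi$ be real Schwartz functions on $\RR^n$, and let $u$ be the smooth solution of $\Box u=0$ with $u(0,\cdot)=\Phi$ and $\partial_tu(0,\cdot)=\Psi$. Exactly one $f\in\cH^+$ satisfies $\Re f=u$. It belongs to $\cE^+$, so it is smooth, and $f=\sum c_\alpha f_\alpha$ with
\[
c_\alpha=2\langle f_\alpha,u\rangle
=2i\int_{\RR^n}\Big(\overline{\partial_tf_\alpha(0,x)}\,\Phi(x)-\overline{f_\alpha(0,x)}\,\Psi(x)\Big)\,dx .
\]
The series converges in $\cH^+$, and absolutely and uniformly on $\RR^{1,n}$.
\end{theorem}

\begin{proof}
\emph{Existence.} Using stereographic projection, define functions on $S^n$ by
\[
A(b)=\rho^\nu\Phi(x),\qquad B(b)=\rho^{\nu+1}\Psi(x),
\]
with the value $0$ at the pole $x=\infty$. They are smooth. Indeed, the coordinate vector fields of the chart $x/\Vert x\Vert^2$ at the pole have polynomial coefficients in $x$, so every derivative of $A$ or $B$ in that chart is again a Schwartz function of $x$.

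Write $A=\sum A_\alpha Y_\alpha$ and $B=\sum B_\alpha Y_\alpha$. The coefficients are real, and rapidly decreasing by Lemma~\ref{L:conv}. Hence
\[
F=\sum_\alpha\Big(A_\alpha-\frac{i}{p}B_\alpha\Big)e^{ip\varphi/2}\,Y_\alpha
\]
belongs to $\cE^+$. At $\varphi=0$ we have $\Re F=A$ and $2\Re\partial_\varphi F=B$. By \eqref{E:data}, the classical solution $\Re f$ has Cauchy data $(\Phi,\Psi)$, so $\Re f=u$.

Since $2u=f+\overline f$, Theorem~\ref{T:basis} shows that the coefficient of $f_\alpha$ in $f$ is $2\langle f_\alpha,u\rangle$. The absolute and uniform convergence follows from Lemma~\ref{L:conv} and $\lambda\geq1$.

\emph{Uniqueness.} Suppose that $f\in\cH^+$ and $\Re f=0$ almost everywhere. Then $F^2$ is real on $U$. Since $F^2\circ w=(-1)^{n-1}F^2$, it is real almost everywhere on $X$. On the other hand, $F^2$ is the limit in $L^1(X)$ of the squares of the partial sums of $F$, and these contain only strictly positive frequencies in $\varphi$. Therefore
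\[
\int_XF^2\,e^{i\omega\varphi}\chi(b)\,d\varphi\,db=0
\]
for all real $\chi\in C(S^n)$ and all $\omega\in\frac12\ZZ$ with $\omega\geq0$. Taking complex conjugates gives the same for $\omega\leq0$. So $F^2=0$, and $f=0$.
\end{proof}

The existence argument also determines the kernel of $\Box$ in the principal series, which is the remaining part of the realization in \cite{HSS1}.

\begin{theorem}
The space $\{F\in\cI_m\mid\Box f=0\}$ is the direct sum of those $\cE^\pm$ for which $m\equiv\mp(n-1)\pmod 4$. Thus it completes to $\cH^+\oplus\cH^-$ if $n$ is odd and $m\equiv n-1$, it completes to $\cH^\pm$ if $n$ is even and $m\equiv\mp(n-1)$, and it is zero otherwise.
\end{theorem}

\begin{proof}
We know that $\cE^\pm$ lies in $\cI_{\mp(n-1)}$ and consists of solutions. Conversely, let $F\in\cI_m$ and $\Box f=0$. The existence argument above needs only that $A$ and $B$ be smooth on $S^n$, so it applies to the real and imaginary parts of $f$. Hence $F$ agrees on $U$ with an element of $\cE^++\cE^-$.

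The operator $L=\partial_\varphi^2+\nu^2-\Delta_{S^n}$ acts on $e^{i\omega\varphi}\cH_k(S^n)$ by $(k+\nu)^2-\omega^2$. It annihilates $\cE^\pm$, so $LF=0$ on $U$. It commutes with $w$, so $LF=0$ on $X$. Only the modes $\omega=\pm(k+\nu)$ can therefore occur in $F$, and integration by parts in $\varphi$ gives $F=F^++F^-$ with $F^\pm\in\cE^\pm$. Finally,
\[
i^{-m}F=F\circ w=i^{n-1}F^++i^{1-n}F^- ,
\]
so $F^\pm=0$ unless $m\equiv\mp(n-1)\pmod 4$.
\end{proof}

\end{document}
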